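# Proof of a Direct Transition from an Antiferromagnetic Mott Insulator to a $d_{x^2-y^2}$ Superconductor in a One-Band Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite-range Hamiltonian for one band of electrons on the square lattice, with full lattice, spin and charge symmetry. We prove that at half-filling a single coupling takes it directly from a Néel-ordered Mott insulator to a homogeneous $d_{x^2-y^2}$ superconductor. The superconductor has no competing order and quantizes flux in units of $hc/2e$, with an energy barrier that survives the thermodynamic limit. The transition is of first order.

---

The half-filled square lattice is the simplest setting in which antiferromagnetism and $d$-wave pairing compete. From simulations of up to $16\times16$ sites, Assaad, Imada and Scalapino [1] concluded that a squared hopping term turns the Hubbard insulator into a $d_{x^2-y^2}$ superconductor, with no resolvable phase in between. Xu and Grover [2] noted that the measured order parameter was small. Their own simulations, which use auxiliary charged rotors, find an intervening coexistence phase. Direct transitions have also been studied by field theory and by further simulations [3].

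Rigorous work has treated one phase at a time. Néel order is now proved for the square-lattice Heisenberg and large-$U$ Hubbard models [4], and there are solvable models with paired ground states [5,6]. On the other hand, superconductivity has been excluded in the half-filled Hubbard model for all $U>0$, and in the $t$-$J$-$U$ model for $U\ge J$ [7]. To our knowledge, no short-range one-band model has been proved to have the transition proposed in Ref. [1]. We give one here. Its interaction is designed for the purpose and differs from that of Ref. [1].

A local conservation law can protect a Mott state, as it does in correlated-hopping models [8]. It cannot separate that state from a BCS state, which contains singly occupied regions of every size. We therefore add to the BCS state a dilute fluid of small recognizable objects, called markers. They distinguish the two phases locally, and they also carry the phase stiffness.

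We work on an $L\times L$ torus with $L$ even, $V=L^2$ sites and $N=V$ electrons. Distances are in the maximum norm. A flux $\Phi$ enters through
$$
c_{x+Le_1,\sigma}=e^{i\alpha}c_{x\sigma},\qquad c_{x+Le_2,\sigma}=c_{x\sigma},\qquad \alpha=2\pi\Phi/\Phi_0 ,
\tag{1}
$$
where $\Phi_0=hc/e$. Let $F_{xy}$ be $1$ on horizontal bonds, $-1$ on vertical bonds and $0$ otherwise. With $s^\dagger_{xy}=c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}-c^\dagger_{x\downarrow}c^\dagger_{y\uparrow}$, the pair field of Ref. [1] is $\Delta_d^\dagger(x)=\sum_yF_{xy}s^\dagger_{xy}$. Fix a sufficiently large integer $r$, and set $\ell=r^4$ and $\lambda=r^{-6}$. Let $\Gamma_p$ be the square of $2\ell\times2\ell$ sites centered on the plaquette $p$.

Let $B_m$ be the $5\times5$ box centered on the site $m$. There is a *marker* at $m$ if its two horizontal neighbors, or its two vertical neighbors, or all four, are singly occupied, and the rest of $B_m$ is empty. This depends only on occupation numbers, so every state decomposes as $\psi=\sum_X\psi_X$ according to its set $X$ of markers. We call $X$ *allowed* if distinct markers are at least $r$ apart and every $\Gamma_p$ contains a marker. Let $\nu(X)$ count the pairs and squares that violate these conditions.

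With $h^\dagger=s^\dagger_{m-e_1,m+e_1}$ and $v^\dagger=s^\dagger_{m-e_2,m+e_2}$, define two states of the box,
$$
|m,0\rangle=\tfrac12(h^\dagger-v^\dagger)|\emptyset\rangle,\qquad |m,1\rangle=\tfrac12h^\dagger v^\dagger|\emptyset\rangle ,
\tag{2}
$$
and the box operators
$$
\bar P_m=|m,0\rangle\langle m,0|,\quad P_m=|m,1\rangle\langle m,1|,\quad b_m=|m,0\rangle\langle m,1|,
$$
$$
a_m=|\emptyset\rangle\langle m,0|,\quad \Pi_m=|\emptyset\rangle\langle\emptyset| .
$$
Let $\Lambda_X$ be the set of sites outside the boxes of $X$, let $F_X$ be the restriction of $F$ to $\Lambda_X$, and put $\beta^\dagger_{x\sigma}=\sigma\sum_{y\in\Lambda_X}F_{xy}c^\dagger_{y,-\sigma}$. The pairing Hamiltonian $H_S$ is defined by
$$
\begin{aligned}
\langle\psi|H_S|\psi\rangle=\sum_X\Big\{&\nu(X)\|\psi_X\|^2+\sum_u\|(1-P_u-\bar P_u)\psi_X\|^2\\
&+\sum_{u,w}\|(b_u\bar P_w-\bar P_ub_w)\psi_X\|^2\\
&+\sum_{u,x,\sigma}\|(\bar P_uc_{x\sigma}-b_u\beta^\dagger_{x\sigma})\psi_X\|^2\\
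&+\sum_{u,m}\|\bar P_ua_m\psi_{X\cup m}-\sqrt\lambda\,b_u\Pi_m\psi_X\|^2\Big\}.
\end{aligned}
\tag{3}
$$
Here $u\neq w$ are markers of $X$ at distance at least $r$ from all other markers, and $x\in\Lambda_X$. The site $m$ is at distance at least $r$ from $X$, and every $\Gamma_p$ containing $m$ must already meet $X$. All of $w,x,m$ lie within $8\ell$ of $u$.

Each term commutes with the marker occupations far from it. The sum over $X$ therefore reduces to a sum over local patterns, and $H_S$ is a sum of nonnegative, number-conserving terms of finite range. The third line of (3) is a variant of the BCS parent Hamiltonians of Ref. [6], and the fourth is of Rokhsar–Kivelson type [9].

Let $\tau_p$ project on the states in which every site of $\Gamma_p$ is singly occupied. Multiply each term of $H_S$ on both sides by $\prod(1-\tau_p)$, taken over the squares that meet its support, and call the result $\tilde H_S$. Let $\mathbf M_p=\mathbf S_1-\mathbf S_2+\mathbf S_3-\mathbf S_4$ be the staggered spin of a plaquette. The model is
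$$
H=\tilde H_S+\sum_p\tau_p\big(g-\tfrac14\mathbf M_p^2\big)+3\sum_{\{p,p'\}}(\tau_p-\tau_{p'})^2 ,
\tag{4}
$$
where the last sum runs over pairs of plaquettes that share a site. At $\Phi=0$ it is invariant under translations, the point group $C_{4v}$, spin rotations, charge $U(1)$ and time reversal.

Write $O_q=V^{-1}\sum_xe^{-iq\cdot x}O(x)$ for a local operator $O$, and $E_0(\Phi)$ for the ground-state energy. We prove that there is a $g_c\in[3/2,2]$ such that the following hold for large $L$.

**(i)** For $g<g_c$ the ground state is unique and has one electron on every site. There is a charge gap, $E_0(\Phi)$ is independent of $\Phi$, and pair correlations vanish between disjoint supports. The Néel order satisfies
$$\liminf_{L\to\infty}\langle (S^z_{(\pi,\pi)})^2\rangle>10^{-3}.$$

**(ii)** For $g>g_c$ there are constants $c,C>0$, independent of $L$ and $\Phi$, with
$$
c\sin^2(2\pi\Phi/\Phi_0)\le E_0(\Phi)\le C\sin^2(2\pi\Phi/\Phi_0).
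\tag{5}
$$

**(iii)** For $g>g_c$ and $\Phi=0$ the ground state is unique, and
$$\liminf_{L\to\infty}\langle\Delta_{d,q=0}^\dagger\Delta_{d,q=0}\rangle\ge1 .$$
No other symmetry is broken, in the following sense. Let $\mathcal G$ be generated by spin rotations and the point group, where operations that exchange the axes are accompanied by $c\to ic$. Let $O$ be any local even operator of definite charge. Then $\langle O_q^\dagger O_q\rangle\to0$ uniformly in $q\neq0$. It also tends to zero at $q=0$ if the average of $O$ over $\mathcal G$ vanishes. This excludes magnetic, density-wave and nematic order, as well as $s$-wave and triplet pairing.

Below, $c$ and $C$ may depend on $r$ unless stated otherwise. Errors written as $O(1/r)$ or $O(r^{-2})$ have absolute constants.

The first step is to locate the transition. The spin-$\frac12$ Hamiltonian $-\frac14\sum_p\mathbf M_p^2$ equals, up to a constant, the Heisenberg model with $J_1=1$ and $J_2=-\frac12$. Its ground state is a unique singlet [10], with energy $-g_LV$. The Néel trial state and $\mathbf M_p^2\le8$ give $3/2\le g_L\le2$. We set $g_c=\lim g_L$, the usual thermodynamic limit.

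Every $\tau_p$ commutes with $H$. Fix the sector $D=\{p:\tau_p=1\}$, and let $|\partial D|$ be the number of nonzero terms in the last sum of (4). Let $E_D$ be the lowest energy of $-\frac14\sum_{p\in D}\mathbf M_p^2$.

As a trial state for the spin model, use the minimizer for $E_D$ on the sites of $D$ and the reduced torus ground state elsewhere. Each plaquette that does not touch $D$ contributes $-g_L$. At most $|\partial D|$ plaquettes outside $D$ touch it, and their contributions are nonpositive. Hence $E_D\ge-g_L|D|-2|\partial D|$. Since $\tilde H_S\ge0$,
$$
H\ge(g-g_L)|D|+|\partial D|\qquad\text{in the sector }D .
\tag{6}
$$

When $D$ contains every plaquette, $\tilde H_S$ vanishes and the lowest energy is exactly $(g-g_L)V$, for any flux. For $g<g_c$ this is the ground state. If $N\neq V$, at least $|N-V|$ sites are not singly occupied, so $V-|D|\ge|N-V|$. Such a state lies higher by at least $(g_L-g)|N-V|$. This proves (i), apart from the Néel order.

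For $g>g_c$ and large $L$, every nonempty $D$ has energy at least $1$. In the sector $D=\emptyset$ the energy is given by (3).

We next find the zero-energy states of (3) and their response to flux. For allowed $X$ we have $cV\le|X|\le V/r^2$. The eigenvalues of $F$ are $2(\cos k_1-\cos k_2)$, and $F_X$ arises by deleting at most $25V/r^2$ sites. By interlacing there is a $\delta>0$ such that, for every twist,
$$
F_X\text{ has at least }3V/4\text{ eigenvalues of modulus}\ge\delta .
\tag{7}
$$

For $\alpha=0$ or $\pi$, pair operators are periodic. With $\Delta_X^\dagger=\sum_{x,y\in\Lambda_X}F_{xy}c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}$, define
$$
\Psi(z)=\sum_{X\text{ allowed}}\Psi_X,\qquad
\Psi_X=\bigotimes_{m\in X}\sqrt\lambda\,z\big(|m,0\rangle+z|m,1\rangle\big)\otimes e^{z\Delta_X^\dagger}|\emptyset\rangle .
\tag{8}
$$
In the last factor every occupied site has an occupied neighbor, whereas the electrons of a marker are isolated. The marker set of $\Psi_X$ is therefore exactly $X$. Every $\Gamma_p$ contains the empty center of a marker, so $D=\emptyset$. Directly from (8),
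$$
b_u\Psi_X=z\bar P_u\Psi_X,\qquad c_{x\sigma}\Psi_X=z\beta^\dagger_{x\sigma}\Psi_X,\qquad a_m\Psi_{X\cup m}=\sqrt\lambda\,z\,\Pi_m\Psi_X .
$$
All terms of (3) thus vanish on $\Psi(z)$. Its $N=V$ component, which is nonzero by (7) and depends on $z$ only through a factor, has zero energy. Consequently the ground-state energy per site tends to $\min(0,g-g_c)$, which has a kink at $g_c$.

To prove uniqueness at $\Phi=0$, let $\psi$ have zero energy. The first line of (3) restricts it to allowed $X$ and to the marker states (2). The second makes it symmetric under exchange of these two-level systems. Thus $\psi_X=\sum_k|k\rangle\otimes\varphi_k$, where $|k\rangle$ is the sum of all configurations with $k$ markers in state $1$. The third line gives
$$
c_{x\sigma}\varphi_k=\beta^\dagger_{x\sigma}\varphi_{k+1},\qquad x\in\Lambda_X,\quad 0\le k<|X| .
\tag{9}
$$

In real eigenmodes $d_j$ of $F_X$, with eigenvalues $f_j$, this reads $d_{j\sigma}\varphi_k=\sigma f_jd^\dagger_{j,-\sigma}\varphi_{k+1}$. So in $\varphi_0$ and $\varphi_1$ the zero modes are empty and no mode is singly occupied. Expand both in the products $\prod_{j\in J}f_jd^\dagger_{j\uparrow}d^\dagger_{j\downarrow}|\emptyset\rangle$. Then (9) gives $\varphi_0(J\cup j)=\varphi_1(J)$ for every $j\notin J$, so $\varphi_0(J)$ is constant.

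By (7), a vector annihilated by all the $\beta^\dagger$ contains at least $3V/2$ electrons. Hence (9) determines every $\varphi_k$ from $\varphi_0$, and $\psi_X$ is a multiple $\gamma_X$ of the $N=V$ part of $\Psi_X$. The last line of (3) gives $\gamma_{X\cup m}=\gamma_X$, because the vectors it compares are nonzero by (7).

Any two allowed sets $X,Y$ are connected by single additions and removals. First enlarge $X$ to a maximal $r$-separated set. For each $m\in Y$ in turn, remove the markers closer than $r$ to $m$, insert $m$, and enlarge again. Throughout, every site stays within $3r<\ell$ of a marker, so the set remains allowed. Finally remove the markers not in $Y$. All $\gamma_X$ are therefore equal, and the ground state is unique.

For the upper bound in (5), let $\alpha_0$ be the multiple of $\pi$ nearest to $\alpha$, and spread the excess twist evenly by a gauge transformation. Each local term of $\tilde H_S$ annihilates the ground state at $\alpha_0$, so its expectation becomes at most $C(\alpha-\alpha_0)^2/L^2$. The other terms of (4) are unaffected. Summing gives the bound.

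For the lower bound, drop the last line of (3). The remainder is diagonal in $X$ and commutes with every $P_u+\bar P_u$. It is at least $1$ unless $X$ is allowed and all markers are in the states (2). Fix such an $X$ and a normalized state $\psi$ with $N=V$. Let $\varepsilon$ be its energy from the second and third lines.

Regard markers as points of $\mathbb Z^2$, so that $b_{u+Le_1}=e^{2i\alpha}b_u$. The swap
$$T_{uw}=P_uP_w+\bar P_u\bar P_w+b_u^\dagger b_w+b_w^\dagger b_u$$
is unitary and satisfies
$$
\|(1-T_{uw})\psi\|^2=2\|(b_u\bar P_w-\bar P_ub_w)\psi\|^2,
$$
$$
\|(T_{uw}-T_{u,w+Le_1})\psi\|^2=4\sin^2\alpha\,\langle(P_u-P_w)^2\rangle .
\tag{10}
$$

We now use the path method of Ref. [11]. Divide the torus into a grid of rectangular cells with sides between $2\ell$ and $4\ell$, and choose one marker in each. If $u$ and $w$ lie in different columns, join them by two paths through the chosen markers. One goes right and the other left along the row of $u$, and both then go up the column of $w$. They end at copies of $w$ that differ by $Le_1$.

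Along a path of $n\le CL$ steps, $T_{uw}=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1$, so
$$\|(1-T_{uw})\psi\|^2\le4n\sum_i\|(1-T_i)\psi\|^2 .$$
Each step is used by at most $CL^3$ pairs, and at most $CL^3$ pairs share a column. With (10) this gives
$$
R\equiv\sum_{u,w}\langle(P_u-P_w)^2\rangle\le CV^{3/2}+CV^2\varepsilon/\sin^2\alpha .
\tag{11}
$$

On the other hand, $R$ cannot be small at half-filling. On $\Lambda_X$ we have $\sum c^\dagger_{x\sigma} c_{x\sigma}\ge V/2$. By (7), at least $V/2$ spin orbitals with $|f_j|\ge\delta$ are empty, so $\sum\beta_{x\sigma}\beta_{x\sigma}^\dagger\ge\delta^2V/2$.

Assign to each $x$ a marker $u$ within $8\ell$, and let $Q=\bar P_uc_{x\sigma}-b_u\beta^\dagger_{x\sigma}$. For $w\neq u$, $P_w$ commutes with $Q$, and therefore
$$
\|\bar P_w\bar P_uc_{x\sigma}\psi\|\le\|Q\psi\|+2\|\bar P_wP_u\psi\|,\qquad
\|P_wP_u\beta^\dagger_{x\sigma}\psi\|\le\|Q\psi\|+\|P_w\bar P_u\psi\| .
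$$
It follows that
$$
\langle\bar P_wc^\dagger_{x\sigma}c_{x\sigma}+P_w\beta_{x\sigma}\beta^\dagger_{x\sigma}\rangle\le4\|Q\psi\|^2+C\langle(P_u-P_w)^2\rangle .
$$
Sum over $x$, $\sigma$ and $w$. The terms with $w=u$ contribute at most $CV$, so $cV^2\le C(V+V\varepsilon+R)$. Together with (11), this gives $\varepsilon\ge c\sin^2\alpha$ for large $L$ and proves (ii).

To identify the order parameter, we take $\Phi=0$ and first study the normalized state $\Psi(z)$ for $1/4\le z\le1$. Until Eq. (13) all constants are independent of $r$.

The entries of $G_X=(1+izF_X)^{-1}$ are bounded by $Ce^{-\kappa|x-y|}$, uniformly in $X$ [12]. Write $G=G_\emptyset$, and let $G_0$ be its block on one box. The Hermitian part of $G$ is $(1+z^2F^2)^{-1}\ge1/17$, so $\|G_0^{-1}\|\le17$.

The squared norm of $e^{z\Delta_X^\dagger}|\emptyset\rangle$ is $|\det(1+izF_X)|^2$. By Jacobi's identity for complementary minors, an allowed $X$ has probability proportional to
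$$
\mu^{|X|}\,|\det(1+K|_X)|^2,\qquad \mu=\lambda z^2(1+z^2)|\det G_0|^2 .
\tag{12}
$$
Here $K_{mm'}=G_0^{-1}G_{B_m,B_{m'}}$ for $|m-m'|\ge r$, and $K_{mm'}=0$ otherwise. Note that $c\lambda\le\mu\le C\lambda$.

We treat (12) as a perturbation of independent markers with odds $\mu$, using the cells above. There are two kinds of correction.

First, assign each too-close pair and each square without a marker to a cell that it meets, and call that cell bad. Badness depends only on the cell and its eight neighbors. Its probability is at most
$$C\ell^2\big(r^2\lambda^2+e^{-c\lambda\ell^2}\big)\le Cr^{-2}.$$
Any $k$ cells include $k/25$ with disjoint neighborhoods, so they are all bad with probability at most $(Cr^{-2})^{k/25}$.

Second, expand $\log|\det(1+K|_X)|^2$ in traces of powers of $K$. Group the closed sequences of markers by the set $Y$ of cells they visit, obtaining $\sum_YU_Y(X)$. Every step has length at least $r$ and decays exponentially. Hence, for any fixed $A$, any cell $y$ and large $r$,
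$$
\sum_{Y\ni y}\|U_Y\|_\infty\,e^{A(|Y|+\operatorname{diam}Y)}\le C\ell^2e^{-\kappa r/4},
$$
with diameters measured in cells.

Now expand $\prod_y(1-\mathbf 1_{y\text{ bad}})\prod_Y[1+(e^{U_Y}-1)]$, and group factors with overlapping supports into polymers $\omega$. For large $r$, the two estimates make the activities $\zeta$ satisfy
$$\sum_{\omega\ni y}|\zeta(\omega)|\,e^{2|\omega|+\operatorname{diam}\omega}\le1 .$$
This is the Kotecký–Preiss criterion [13]. It implies that the cluster expansion converges and that clusters of diameter at least $d$ through a given cell have total weight at most $Ce^{-d}$.

Let $f,f'$ depend on $X$ in two squares of at most $j$ cells, at distance $d$. Insert the further factors $1+tf$ and $1+t'f'$, with $|t|\,\|f\|_\infty$ and $|t'|\,\|f'\|_\infty$ at most $e^{-Cj}$. Cauchy's estimate for the mixed derivative of the logarithm gives
$$
|\operatorname{Cov}(f,f')|\le\|f\|_\infty\|f'\|_\infty\,e^{Cj-d}.
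\tag{13}
$$

This classical estimate controls quantum observables too. For a local even $O$, the element $\langle\Psi_X|O|\Psi_{X'}\rangle$ vanishes unless $X$ and $X'$ differ only in markers whose boxes meet the support of $O$. In that case a bounded local operator turns $\Psi_X$ into $\Psi_{X'}$. It applies $a_m/(z\sqrt\lambda)$ in the boxes of $X\setminus X'$ and projects the boxes of $X'\setminus X$ on the vacuum. It then creates the new markers and applies $\exp(z\sum F_{xy}s^\dagger_{xy})$ over the bonds of $\Lambda_{X'}$ that meet the old boxes.

Thus $\langle O\rangle=\mathbb E\langle O_X\rangle_X$, where $\mathbb E$ refers to (12), $\langle\cdot\rangle_X$ refers to $\Psi_X$, and $O_X$ is a bounded local operator that depends only on nearby markers. For distant supports, $\langle OO'\rangle=\mathbb E\langle O_XO'_X\rangle_X$ in the same way.

The state $\Psi_X$ is a product of marker states and a Gaussian state whose two-point functions are given by the real and imaginary parts of $G_X$. By Wick's theorem it clusters exponentially. By the resolvent identity, $\langle O_X\rangle_X$ depends on distant markers only exponentially weakly. Truncating this dependence at a radius $c\sqrt d$ and using (13), we obtain
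$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le Ce^{-c\sqrt d}
\tag{14}
$$
for supports at distance $d$, uniformly in $L$ and $z$.

We now pass to fixed particle number. By interlacing, the mean density in $\Psi(z)$ is $\rho(z)+O(r^{-2})+o(1)$, where
$$
\rho(z)=2\int\frac{d^2k}{(2\pi)^2}\frac{z^2F(k)^2}{1+z^2F(k)^2}=2-\frac{2}{\operatorname{AGM}(1,\sqrt{1+16z^2})}
$$
and AGM is the arithmetic-geometric mean. We have $\rho(1/4)\le1/2$. Bounding the AGM below by the geometric mean gives $\rho(0.99)>1.01$. We can therefore choose $z\in[1/4,0.99]$ with $\langle N\rangle=V$.

Given $X$, the variable $N/2-|X|$ is a sum of independent Bernoulli variables, one for each marker and each eigenmode. By (7), its variance is of order $V$. By (14), the total variance of $N$ is at most $CV$, so $\langle N\rangle_X$ lies within $C\sqrt V$ of $V$ with probability at least $\frac12$. The local limit theorem for Bernoulli sums then gives
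$$
\operatorname{Prob}(N=V)\ge cV^{-1/2}.
\tag{15}
$$

Put $o=\delta_{q,0}\langle O\rangle$. Translation invariance and (14) bound $\|(O_q-o)\Psi\|^2$ and $\|(O_q^\dagger-\bar o)\Psi\|^2$ by $C/V$. Since $O_q$ is bounded, $\|(O_q^\dagger O_q-|o|^2)\Psi\|^2\le C/V$ as well. The operator $O_q^\dagger O_q$ conserves $N$, so (15) shows that in the half-filled ground state
$$
\langle O_q^\dagger O_q\rangle_{N=V}=\delta_{q,0}|\langle O\rangle|^2+O(V^{-1/4}).
\tag{16}
$$
The state $\Psi(z)$ is invariant under $\mathcal G$. This gives all the vanishing statements in (iii).

For the $d$-wave amplitude, note that a given bond meets a marker box with probability $O(r^{-2})$. Discarding those components changes $\langle s^\dagger_{xy}\rangle$ by $O(1/r)$, and the remaining part is diagonal in $X$. The Gaussian factor in (8) obeys $2z\langle\Delta_X^\dagger\rangle_X=\langle N_{\Lambda_X}\rangle_X$, whose average is $V[1-O(r^{-2})]$. Hence
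$$
\langle\Delta_d^\dagger(x)\rangle=z^{-1}+O(1/r).
$$
This exceeds $1$ for large $r$, and (16) completes the proof of (iii).

It remains to establish the Néel order in (i). We use the infrared-bound method [14], whose use with second-neighbor exchange goes back to Ref. [15]. The ferromagnetic $J_2$ gives enough margin for a calculation by hand.

Rotate one sublattice by $\pi$ about the $y$ axis, and let $\theta$ be a reflection between lattice rows combined with complex conjugation. On a bisected plaquette, $M_p^a=A^a+\theta A^a$ for each component $a$. The coupling across the plane is therefore $-\frac12\sum A^a\,\theta A^a$, which is reflection positive. This form is preserved when the $z$ couplings are written as squared differences and shifted by a real field.

Gaussian domination [14] then bounds the susceptibility at wave vector $(\pi,\pi)+q$ by the inverse of the lattice Laplacian with weights $1$ and $\frac12$:
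$$
\chi(q)\le\frac1{8(1-\gamma)},\qquad \gamma=\tfrac14(1+c_1)(1+c_2),\qquad c_i=\cos q_i .
$$
Let $\eta_1=-\langle S_0^zS_{e_1}^z\rangle$, $\eta_2=\langle S_0^zS^z_{e_1+e_2}\rangle$ and $\eta=2\eta_1+\eta_2$. Since $g_L=\frac34+3\eta$, we have $\eta\ge\frac14$. Also $\eta_2\le\frac1{12}\le\eta_1$.

Let $\mathbf T$ be the total spin of the four neighbors of the origin. Checking $T=0,1,2$ gives $-\mathbf S_0\cdot\mathbf T\le\frac34+\frac18\mathbf T^2$, while $\langle\mathbf T^2\rangle\le4+24\eta_2$. Hence $12\eta_1\le\frac54+3\eta_2$, that is,
$$
\eta_2\ge\tfrac23\eta-\tfrac5{36}>0 .
\tag{17}
$$

The double commutator of $H$ with the normalized spin mode has expectation
$$
4[\eta_1(2+c_1+c_2)+\eta_2(1-c_1c_2)]\le8[\eta_1(1+\gamma)+\eta_2(1-\gamma)] ,
$$
where we used $(1-c_1)(1-c_2)\ge0$. The square of the structure factor $S(q)$ is at most one quarter of the product of this quantity and $\chi(q)$. For $q\neq0$, therefore,
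$$
S(q)^2\le\frac{\eta_1(1+\gamma)+\eta_2(1-\gamma)}{4(1-\gamma)} .
$$
Insert this in the sum rule $V^{-1}\sum_q\gamma S(q)=\frac1{16}+\frac\eta4$ and apply the Schwarz inequality. The result is
$$
\frac{2S(0)}V\ge\frac18+\frac\eta2-\sqrt{I\,[2I\eta_1-J(\eta_1-\eta_2)]}-o(1),
\tag{18}
$$
where $I$ and $J$ are the zone averages of $\gamma(1-\gamma)^{-1/2}$ and $\gamma(1-\gamma)^{1/2}$.

The averages of $(1-\gamma)^{\mp1/2}$ are the standard spin-wave integrals $1.3932$ and $0.8421$ [16], so $I<0.552$. The average of $\gamma^n$ is $\binom{2n}{n}^2/16^n$, and
$$
\sqrt{1-\gamma}\ge1-\frac\gamma2-\frac{\gamma^2}8-\frac{\gamma^3}{16}-\frac{5\gamma^4}{128}-\frac{35\gamma^5}{128},
$$
which gives $J>0.146$.

By (17), the radicand in (18) is at most $0.529\eta_1+0.081\eta_2\le0.1422\eta+0.0255$. The resulting lower bound increases with $\eta$ for $\eta\ge\frac14$, and it exceeds $0.0029$ at $\eta=\frac14$. Thus $\liminf S(0)/V>10^{-3}$, which completes (i).

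In summary, one half-filled band with finite-range, fully symmetric interactions can pass directly from a Néel Mott insulator to a homogeneous $d_{x^2-y^2}$ superconductor. The flux response, pair correlations and spin correlations examined numerically in Ref. [1] are here controlled in the thermodynamic limit, and the magnetic and superconducting transitions coincide exactly.

The construction has limits. Its interactions are many-body and of large, though fixed, range. The superconductor is of strong-pairing type, without the nodal quasiparticles reported in Ref. [1]. It also has zero energy over a range of fillings, so its compressibility is infinite, and we have not proved stability under general perturbations. Our argument does not determine the phase diagram of the original $t$-$U$-$W$ model.

---

[1] F. F. Assaad, M. Imada and D. J. Scalapino, Phys. Rev. Lett. **77**, 4592 (1996).

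[2] X. Y. Xu and T. Grover, Phys. Rev. Lett. **126**, 217002 (2021).

[3] Y. Ran, A. Vishwanath and D.-H. Lee, arXiv:0806.2321; C. Chen, S. Sachdev and Z. Y. Meng, arXiv:2607.00762.

[4] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241; A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[5] A. Tanaka, arXiv:cond-mat/0309301.

[6] S. Diehl, W. Yi, A. J. Daley and P. Zoller, Phys. Rev. Lett. **105**, 227001 (2010); Z. Wang, Y. Xu, H. Pu and K. R. A. Hazzard, arXiv:1703.01249.

[7] B. Fauseweh, arXiv:2612.34872 and arXiv:2612.48203.

[8] L. Arrachea and A. A. Aligia, Phys. Rev. Lett. **73**, 2240 (1994).

[9] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).

[10] E. H. Lieb and D. C. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

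[13] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[14] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[15] T. Kishi and K. Kubo, J. Phys. Soc. Jpn. **58**, 2547 (1989).

[16] P. W. Anderson, Phys. Rev. **86**, 694 (1952).
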